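\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cont}{Cont}

\begin{document}

\title{Finite equations for maximal divisorial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Fernex, Ein and Ishii proved that the set of arcs attached to a
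divisorial valuation is the closure of a set defined by finitely many
conditions. We study when the set itself is defined by finitely many
equations. For varieties that are compound Du Val away from finitely many
points, this happens exactly when every point in a fiber of a resolution over
the center is joined to the divisor by rational curves in that fiber. In
particular it happens for all valuations over canonical threefolds and over
isolated log terminal singularities, and it fails for some valuations over the
cone over an elliptic curve.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a complex variety of dimension $n\ge1$ with singular locus
$S$, and $\psi_m\colon X_\infty\to X_m$ is the truncation from arcs to
$m$-jets. Given a divisorial valuation $v=q\val_E$ over $X$, we choose a
projective resolution $f\colon Y\to X$ on which $E$ is a smooth divisor. The
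{\it maximal divisorial set} of $v$ is
$$
W(v)=\ov{f_\infty(\Cont^q(E))}\subset X_\infty .
$$
A {\it cylinder} is the inverse image of a constructible subset of some $X_m$.
If $X$ is affine, the closed cylinders are the zero sets of finitely many
polynomials in the Taylor coefficients of an arc.

For smooth $X$, Ein, Lazarsfeld and Musta\c{t}\u{a} showed that $W(v)$ is a
cylinder \cite{ELM}. De Fernex, Ein and Ishii obtained a weaker finiteness
property on every variety. By \cite[Theorem~3.8]{dFEI}, $W(v)$ is a
{\it quasi-cylinder}, that is, it agrees off $S_\infty$ with the closure of a
cylinder, and its codimension is given by
\begin{equation}\label{eq:codim}
\dim\ov{\psi_m(W(v))}=(m+1)n-\big(\widehat k_v(X)+q\big)
\quad\text{for } m\gg0,
\end{equation}
where $\widehat k_v(X)$ is the Mather discrepancy. By
\cite[Theorem~4.2]{dFEI}, if $X$ is affine then $W(v)$ is the closure of the
set of fat arcs along which finitely many functions have prescribed orders.

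Both statements involve a closure, so they do not give a finite test for an arc
to belong to $W(v)$. Such a test is known for toric valuations
(\cite{Ish}, \cite[Lemma~5.3]{dFEI}). The finiteness theorems of
\cite{Reg,dFD,CdFD,DMO} describe the arc space at or near the generic point of
$W(v)$, and do not address the rest of the set.

Our aim is to remove the closure. A closed point of $X$ is
{\it compound Du Val} (cDV) if it is smooth, or if some $n-2$ functions vanishing
there cut out a Du Val surface singularity. This is an open condition. Let
$B\subset S$ be the closed set where it fails, and let $\Cont^{\le e}(B)$ be
the set of arcs with order of contact at most $e$ along $B$.

\begin{thm}\label{thm:local}
For every $X$, every $v$ and every $e\ge0$, the set
$W(v)\cap\Cont^{\le e}(B)$ is a cylinder. In particular, $W(v)$ is a cylinder
if the center of $v$ does not meet $B$.
\end{thm}

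Along $B$ there is an obstruction. We say that a point $y$ of a fiber
$f^{-1}(x)$ is {\it joined to $E$} if $y\in E$, or if a chain of rational curves
in $f^{-1}(x)$ connects $y$ to a point of $E$.

\begin{thm}\label{thm:main}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $W(v)$ is a cylinder.
\item[(b)] $W(v)$ agrees with a cylinder off $S_\infty$.
\item[(c)] For every closed point $x\in f(E)$, every closed point of
$f^{-1}(x)$ is joined to $E$.
\end{enumerate}
On every variety, {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $f(E)$
meets $B$ only in isolated points of $B$, then the three conditions are
equivalent, and it suffices to check {\rm(c)} at the points of $f(E)\cap B$.
\end{thm}

Nothing is assumed about the singularities at the isolated points of $B$, so the
theorem applies to all varieties with isolated singularities. Its last
assertion fails without the hypothesis on $B$ (Example~\ref{eg:quartic}).

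\begin{cor}\label{cor:main}
Suppose that $B$ is finite. Then all maximal divisorial sets of $X$ are
cylinders if and only if the fibers of a projective resolution of $X$ are
rationally chain connected. This holds if $X$ is
\begin{enumerate}
\item a variety with isolated log terminal singularities,
\item a threefold with canonical singularities, or
\item a fourfold with Gorenstein terminal singularities.
\end{enumerate}
For a normal surface, it holds if and only if all exceptional curves are
rational.
\end{cor}

By a compactness argument, the problem is to show that $W(v)$ is open in the
$t$-adic topology. At arcs outside $S_\infty$ this follows from Tougeron's form
of the implicit function theorem \cite{Tou}, used much as in \cite{Dri}. The
role of rational curves has precedents in the Nash problem, both for
constructing deformations of arcs \cite{IK} and for excluding them \cite{LR}.
Rational curves over $\C((t))$ are used to deform formal sections in \cite{RS}.

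The main difficulty comes from nonconstant arcs in $S$, where the curve
selection lemma of \cite{Reg} does not apply. We degenerate $X$ to a weighted
tangent cone along such an arc. Formula \eqref{eq:codim} and a dimension count
in the style of \cite{Mus} show that the limit of $W(v)$ meets the smooth locus
of the cone. Rational curves on the cone and a second dimension count then
produce a whole $t$-adic neighborhood of the arc inside $W(v)$. We do not know
whether $W(v)$ is a cylinder on every log terminal variety; see
Remark~\ref{rmk:klt}.

\section{Interior arcs}

This section compares the Zariski and the $t$-adic topologies on arc spaces.
We write $W=W(v)$.

Let $K\supset\C$ be an algebraically closed field, $O=K[[t]]$ and $F=K((t))$.
The letter $K'$ denotes an algebraically closed extension of $K$, and $O'$, $F'$
are defined accordingly. For an $O$-scheme $Z$ of finite type, $Z_m$ is the
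$K$-scheme with $Z_m(R)=Z(R[t]/(t^{m+1}))$, and $Z_\infty=\varprojlim Z_m$.
For $Z=X_O$ we recover $X_\infty\otimes K$.

An intersection of cylinders is called {\it pro-constructible}. Closed sets are
pro-constructible, and so is the set of generizations of a point. We use the
following facts from \cite[\S1.9]{EGA}, and refer to them as {\it compactness}.
\begin{itemize}
\item A decreasing sequence of nonempty pro-constructible sets has nonempty
intersection.
\item Maps between arc spaces send pro-constructible sets to pro-constructible
sets.
\item If a set and its complement are pro-constructible, then both are
cylinders.
\end{itemize}

Let $T$ be an $F$-scheme of finite type. A {\it ball} around $z\in T(F)$ is given,
in the coordinates of an affine chart, by the conditions
$\ord_t(z'_i-z_i)\ge N$. Here $z'$ ranges over $T(F')$ for {\it all} $K'$.

\begin{defi}
Let $g\colon T\to X_F$ be an $F$-morphism. A point $z\in T(F)$ is {\it interior}
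if there is a ball around $z$ such that, for each point $z'$ of the ball,
$g(z')$ extends to an arc that belongs to $W$. The same definition applies over
each $K'$. An arc is {\it interior} if its restriction to the generic point is.
\end{defi}

Enlarging $K$ does not affect this property, so it makes sense for
scheme-theoretic points of arc spaces.

\begin{rmk}\label{rmk:basic}
Let $\pi\colon T'\to T$ be a morphism over $X_F$. If $\pi(z)$ is interior, then so
is $z$. If $\pi$ is smooth at $z$, the converse holds by Hensel's lemma.

The closure of $\Cont^q(E)$ in $Y_\infty$ is $\Cont^{\ge q}(E)$. Hence all arcs
in $\Cont^{\ge q}(E)$ are interior, including those contained in $E$. Since $f$
is birational, the generic point of $W$ is interior as well.
\end{rmk}

\begin{lem}\label{lem:uniform}
Let $Z$ be either $Y$, or a smooth $O$-scheme of finite type with an
$O$-morphism to $X_O$. The interior points of $Z_\infty$ form an increasing union
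of closed cylinders $\Gamma_N$. Every pro-constructible set of interior points
lies in a single $\Gamma_N$.
\end{lem}

\begin{proof}
Let $U\subset Z_\infty$ be the open set of arcs that are not mapped to $W$. As
$Z$ is smooth, $\psi_N$ is open. Thus
$\Gamma_N=\psi_N^{-1}(Z_N\setminus\psi_N(U))$ is a closed cylinder, and a point
is interior exactly when it lies in some $\Gamma_N$. The last assertion follows
by compactness.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $\Sigma\subset f_\infty(Y_\infty)$ be a cylinder in $X_\infty$. If every
point of $f_\infty^{-1}(W\cap\Sigma)$ is interior, then $W\cap\Sigma$ is a
cylinder.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:uniform},
$f_\infty^{-1}(W\cap\Sigma)=\Gamma_N\cap f_\infty^{-1}(\Sigma)$ for some $N$.
Therefore $W\cap\Sigma$ and $\Sigma\setminus W$ are images of cylinders. It
follows that $W\cap\Sigma$ and its complement are pro-constructible.
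\end{proof}

In the next two lemmas, $Z\subset\A^r_O$ is a closed subscheme equipped with an
$O$-morphism $g\colon Z\to X_O$.

\begin{lem}\label{lem:specialize}
Let $R$ be an integral $K$-algebra and let $\Phi\in Z(R[[t]])$. Let
$\gamma\in Z(O')$ be obtained from $\Phi$ through a $K$-homomorphism $R\to K'$.
Suppose that the arc defined by $\Phi$ over the fraction field of $R$ is interior,
and that $Z_F$ is smooth at the generic point of $\gamma$. Then $\gamma$ is
interior.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $Z$. By smoothness, there are elements
$G=(G_1,\dots,G_c)$ of $I$, a splitting $(x,y)$ of the coordinates with
$y=(y_1,\dots,y_c)$, and a polynomial $h$ over $O$, such that $hI\subset(G)$ and
neither $h$ nor $\delta=\det(\partial G/\partial y)$ vanishes along $\gamma$.
Let $d=\ord_\gamma(\delta)$. Choose $N>\ord_\gamma(h)$ such that all arcs
congruent modulo $t^N$ to the generic arc of $\Phi$ are mapped to $W$.

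Let $R'=R[u_{ij}]$, where the $u_{ij}$ are indeterminates, and let $u$ be the
vector of series $\sum_j u_{ij}t^j$, one for each coordinate $x_i$. Put
$M=(\partial G/\partial y)(\Phi)$ and $\Delta=\det M$, and consider
$$
\Phi'=\big(x(\Phi)+t^N\Delta^2u,\ y(\Phi)+t^N\Delta p\big),
$$
with $p$ unknown. Taylor's formula gives
$$
G(\Phi')=t^N\Delta\Big(Mp+\Delta\big(Lu+t^NQ(p)\big)\Big),
$$
where $L=(\partial G/\partial x)(\Phi)$ and $Q$ is a vector of polynomials over
$R'[[t]]$. The equation $p=-M^{\rm adj}(Lu+t^NQ(p))$ is solved in $R'[[t]]^c$ by
$t$-adic iteration, and then $G(\Phi')=0$. Since $\Phi'\equiv\Phi$ modulo
$t^N$, we have $h(\Phi')\ne0$. Hence $\Phi'\in Z(R'[[t]])$. By the choice of
$N$, the induced map $\Spec R'\to X_\infty$ sends the generic point to $W$, so it
sends every point to $W$.

Now let $\gamma'$ be an arc of $Z$, over any extension of $K'$, with
$\gamma'\equiv\gamma$ modulo $t^{N+2d}$. We can give values to the $u_{ij}$ so
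that $\Phi'$ specializes to an arc $\gamma''$ with $x(\gamma'')=x(\gamma')$.
Then $y(\gamma')$ and $y(\gamma'')$ solve the same system, whose Jacobian has
order $d$, and they agree modulo $t^{d+1}$. The uniqueness in Hensel's lemma
gives $\gamma'=\gamma''$. Thus $g(\gamma')\in W$.
\end{proof}

\begin{lem}\label{lem:curve}
Let $\Gm$ act diagonally on $\A^r_O$, preserving $Z$ and leaving $g$ invariant.
Let $P\colon\PP^1_F\dashrightarrow Z_F$ be a rational map defined at $0$ and
$\infty$. Suppose that $\lim_{\lambda\to0}\lambda\cdot P(\sigma)$ exists and is a
point of $Z(O)$ independent of $\sigma$. If $P(\infty)$ is interior and $P(0)$
is a smooth point of $Z_F$, then $P(0)$ is interior.
\end{lem}

\begin{proof}
The set of interior points is stable under $\Gm(F')$ for every $K'$. Let
$\sigma$ be an indeterminate. For $k\gg0$ the point $P(\sigma/t^k)$, which is
defined over $K(\sigma)((t))$, is so close to $P(\infty)$ that it is interior.
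Its coordinates lie in $F(\sigma)$ and are regular at $\sigma=0$. So they have a
common denominator $\mu\in O[\sigma]$ with $\mu(0)\ne0$, with numerators in
$O[\sigma]$. By hypothesis, the coordinates of negative weight vanish and those
of weight zero lie in $O$. Therefore
$$
\Phi=\mu\cdot P(\sigma/t^k)\in Z(O[\sigma])\subset Z(K[\sigma][[t]]).
$$
The generic arc of $\Phi$ is interior, and its value at $\sigma=0$ is
$\mu(0)\cdot P(0)$. We conclude by Lemma~\ref{lem:specialize}.
\end{proof}

\section{Rational curves in the fibers of a resolution}

Here we relate condition (c) of Theorem~\ref{thm:main} to the arcs of $W$
through a closed point $x\in X$. The statements are local, so we assume that $X$
is affine. Then $Y\subset X\times\PP^r$ is the blowup of an ideal
$\fa=(g_0,\dots,g_r)$.

Chains of rational curves of given degrees are parametrized by schemes of finite
type. Hence the property of being joined to $E$ does not change under an
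extension of algebraically closed fields. Moreover, if it holds for all complex
points of $f^{-1}(x)$, then it holds for all geometric points. Indeed, our data
are defined over a countable field $k_0\subset\C$, a geometric point is defined
over the algebraic closure of a finitely generated extension of $k_0$, and this
field embeds in $\C$ over $k_0$. We refer to this argument as the Lefschetz
principle.

\begin{prop}\label{prop:necessary}
Let $\alpha\in X(\C[[t]])$ be an arc in $W$ with $\ord_\alpha(\fa)<\infty$. Then
the center $y$ of the lift of $\alpha$ to $Y$ is joined to $E$.
\end{prop}

\begin{proof}
Let $x=\alpha(0)$ and $d=\ord_\alpha(\fa)$. Let $L$ be an algebraic closure of the
function field of $W$, and let $V\subset L$ be a valuation ring dominating the
local ring of $W$ at $\alpha$. Its valuation $\nu$ may have any rank. The value
group is divisible and the residue field $K$ is algebraically closed. We obtain
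$\Phi\in X(V[[t]])$, which gives the generic arc of $W$ over $L$ and reduces to
$\alpha$ over $K$. Write
$$
\big(g_0(\Phi),\dots,g_r(\Phi)\big)=\sum_{j\ge j_0}b_jt^j,
\qquad b_j\in V^{r+1},\quad b_{j_0}\ne0 .
$$
For $b_j\ne0$, let $\nu_j$ be the least value of an entry of $b_j$, and let
$p_j\in\PP^r(K)$ be the specialization of $[b_j]\in\PP^r(L)$. The lift of the
generic arc is centered on $E$, so $(x,p_{j_0})\in E$. Also $\nu_j>0$ for $j<d$,
$\nu_d=0$, and $(x,p_d)=y$.

Consider the lower convex hull of the points $(j,\nu_j)$ with $j_0\le j\le d$. Let
$j'<j''$ index two consecutive vertices, and let $-\rho$ be the slope between
them. Then $\rho>0$. The minimum $\mu$ of $\nu_j+j\rho$ over all $j$ is attained
at $j'$ and $j''$, and at no index outside $[j',j'']$. For $j>d$ this is because
$\nu_j+j\rho>d\rho=\nu_d+d\rho$.

Choose $\lambda,c\in L$ with $\nu(\lambda)=\rho$ and $\nu(c)=\mu$. The pair
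$$
\Big(\Phi(\lambda t),\ c^{-1}\sum_j b_j\lambda^jt^j\Big)
$$
has entries in $V[[t]]$ and satisfies the homogeneous equations of $Y$. Modulo
the maximal ideal of $V$, the first component becomes the constant $x$. The
second becomes a vector of polynomials whose lowest and highest terms represent
$p_{j'}$ and $p_{j''}$. We get a morphism $\PP^1_K\to f^{-1}(x)_K$ through
$(x,p_{j'})$ and $(x,p_{j''})$. The successive edges of the convex hull give the
required chain.
\end{proof}

\begin{prop}\label{prop:sufficient}
If every closed point of $f^{-1}(x)$ is joined to $E$, then every arc of $Y$
contained in $f^{-1}(x)$ is interior.
\end{prop}

\begin{proof}
Let $\gamma\in Y(O)$ be such an arc, and let $\zeta\in Y$ be its generic point.
It is a specialization of the arc $\gamma'(t)=\gamma(t+\sigma)$, defined over an
algebraic closure $K'$ of $K((\sigma))$. The sets $\Gamma_N$ of
Lemma~\ref{lem:uniform} are closed, so it suffices to treat $\gamma'$.

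The center of $\gamma'$ is $\zeta$, hence $\gamma'$ is given by an embedding of the
residue field $\kappa(\zeta)$ in $O'$. By Hensel's lemma this extends to an
algebraic closure of $\kappa(\zeta)$. Over that field $\zeta$ is joined to $E$,
by the Lefschetz principle. So a chain of morphisms
$\PP^1_{F'}\to f^{-1}(x)_{F'}$, meeting at $F'$-points, connects $\gamma'$ to an
arc contained in $E$. The latter is interior by Remark~\ref{rmk:basic}.

Let $Z$ be the base change to $O'$ of $\Spec\bigoplus_{k\ge0}\fa^k$. The complement
of the zero section in $Z$ is a $\Gm$-torsor over $Y_{O'}$. Each curve of the chain
lifts to a rational map to this torsor which is defined at the two marked points.
Its limit as $\lambda\to0$ is the constant point $x$ of the zero section. By
Lemma~\ref{lem:curve} and Remark~\ref{rmk:basic}, being interior passes along the
chain to $\gamma'$.
\end{proof}

\section{Arcs in the singular locus}

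We now prove that $W$ is $t$-adically open at every arc not contained in $B$.
Again $X=\Spec A$ is affine.

Let $\xi\in X(F)$. Choose generators $y_1,\dots,y_r$ of the maximal ideal of $\xi$
in $A\otimes F$, and give them positive integer weights $w_1,\dots,w_r$. Let $\fa_k$
be the ideal generated by the monomials of weight at least $k$. The
{\it weighted tangent cone}
$$
C=\Spec\bigoplus_{k\ge0}\fa_k/\fa_{k+1}
$$
is an $n$-dimensional $F$-scheme with an action of $\Gm$.

\begin{defi}
The point $\xi$ is {\it mild} if generators and weights can be chosen so that:
\begin{enumerate}
\item[(M1)] $C$ is a geometrically integral local complete intersection with
rational singularities;
\item[(M2)] a dense open subset $C^0$ of $C$ is equivariantly isomorphic to
$\Gm\times U$, where $U$ is open in $\A^{n-1}_F$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:cDV}
Every $F$-point of $X\setminus B$ is mild.
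\end{lem}

\begin{proof}
At a smooth point take $C=\A^n_F$. Suppose that $\xi$ is singular. By the Lefschetz
principle, $X_{\ov F}$ is cDV at $\xi$. Cutting out a Du Val singularity is an open
condition on tuples of functions of bounded degree vanishing at $\xi$, so such a
tuple exists over $F$. Hence the completed local ring at $\xi$ is
$F[[y_1,\dots,y_{n+1}]]/(G)$, where $y_i\in A\otimes F$ and
$G(y_1,y_2,y_3,0,\dots,0)$ defines a Du Val singularity.

The usual reduction to normal form works over $F$ if we do not normalize the
coefficients (cf.\ \cite[\S24]{Lip}). One splits off the quadratic part, and notes
that a multiple linear factor of a binary cubic is defined over $F$. After a
polynomial change of $y_1,y_2,y_3$, the initial form $G_0$ of the surface equation,
for suitable coprime weights, is either $Q(y_1,y_2)+ay_3^{k+1}$ with $Q$ a
nondegenerate quadratic form, or $ay_1^2+p(y_2,y_3)$. Here $p$ is a cubic form
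without multiple factors, or one of
$$
by_2^2y_3+cy_3^{k-1},\qquad by_2^3+cy_3^4,\qquad by_2^3+cy_2y_3^3,\qquad
by_2^3+cy_3^5,
$$
and $a,b,c\in F^*$.

Give $y_4,\dots,y_{n+1}$ weights larger than the degree of $G_0$, and complete the
$y_i$ to generators of the maximal ideal by elements of weight one. Then
$C=\{G_0=0\}\times\A^{n-2}_F$, which satisfies (M1). The quotient curve of
$\{G_0=0\}$ by $\Gm$ is geometrically rational. It is rational over $F$ because the
Brauer group of $F$ vanishes. Some Laurent monomial in $y_1,y_2,y_3$ has weight one,
and (M2) follows.
\end{proof}

Fix an arc $\alpha\in X(O)$ whose generic point $\xi\in X(F)$ is mild. The ideals
$\fa_k$ do not change if we multiply the $y_i$ by powers of $t$ or add generators of
weight one. So we may assume that $y_i\in A\otimes O$, that $c:=r-n>0$, and that the
$y_i$ include the elements $x_j-\alpha(x_j)$ with weight one, where the $x_j$
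generate $A$. Put $z_i=y_i/s^{w_i}\in(A\otimes O)[s^{\pm1}]$ and
$$
Z=\Spec O[s,z_1,\dots,z_r]\ \subset\ \bA:=\A^{r+1}_O .
$$
This ring contains $A\otimes O$, which gives a $\Gm$-invariant morphism
$g\colon Z\to X_O$. The generic fiber $Z_F$ is the deformation of $X_F$ to $C$. Its
divisor $\{s=0\}$ is $C$ and is mapped to $\xi$, and the complement of $C$ is
$X_F\times\Gm$.

Let $I$ be the ideal of $Z$ in $\bA$. Let $J$ be generated by $I$ and by the
$c\times c$ minors of the Jacobian matrix of $I$ with respect to $z_1,\dots,z_r$. Then
$Z_F$ is smooth outside the zero set of $J$, and this zero set meets $C$ in the
singular locus of $C$.

We recall two results, valid over algebraically closed fields of characteristic zero.
The first is inversion of adjunction \cite{EM}. If $T$ is a normal local complete
intersection of codimension $c$ in a smooth variety $M$, and $\mathfrak b$ is a product
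of ideals with nonnegative exponents such that $(T,\mathfrak b|_T)$ is log canonical,
then $(M,I_T^c\,\mathfrak b)$ is log canonical near $T$. The second is from \cite{ELM}.
An irreducible closed cylinder in $M_\infty$ that does not dominate $M$ defines a
divisorial valuation whose log discrepancy is at most the codimension of the cylinder.

\begin{lem}\label{lem:estimate}
There are $G_1,\dots,G_c\in I$, a number $\epsilon>0$ and an integer $b$ such that the
following holds for every $\gamma\in\bA_\infty$ with $\ord_\gamma(s)>b$.
\begin{enumerate}
\item $\ord_\gamma(I)\ge\min_i\ord_\gamma(G_i)-b$.
\item If $\gamma$ is the generic point of a closed irreducible cylinder $\Sigma$, then
$$
\codim\Sigma\ \ge\ \ord_\gamma(s)+c\ord_\gamma(I)+\epsilon\ord_\gamma(J)-b .
$$
\end{enumerate}
\end{lem}

\begin{proof}
The ideal of $C$ in $F[z_1,\dots,z_r]$ is homogeneous for positive weights, so by (M1)
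it has $c$ generators. Lift them, up to powers of $t$, to $G_i\in I$. Since $s$ is not
a zero divisor on $Z_F$, we have $I_F=(G)+sI_F$. By Nakayama's lemma, $I_F=(G)$ near
$\{s=0\}$.

By (M1), $C$ has canonical singularities, so $(C,J^\epsilon|_C)$ is log canonical for
some $\epsilon>0$. Apply inversion of adjunction to $C\subset\{s=0\}$ and then to
$\{s=0\}\subset\bA_F$. It shows that $(\bA_F,\,s\cdot I^cJ^\epsilon)$ is log canonical
near $\{s=0\}$.

Consequently there is a polynomial $h$ over $O$, congruent modulo $s$ to a power $t^l$,
such that $hI\subset(G)$ and the above pair is log canonical where $th\ne0$. If
$\ord_\gamma(s)>l$, then $\ord_\gamma(h)=l$. This gives (1) for any $b\ge l$.

Write $a(w)$ for the log discrepancy of a divisorial valuation $w$ over the regular
scheme $\bA$. We claim that, for some $b'\ge0$ and all $w$,
\begin{equation}\label{eq:lc}
a(w)\ \ge\ w(s)+c\,w(I)+\epsilon\,w(J)-b'\,w(th).
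\end{equation}
It is enough to check this for the finitely many relevant prime divisors on a log
resolution of $s$, $I$, $J$ and $th$. For those with $w(th)=0$ it is the log canonicity
just proved, and for the others it holds once $b'$ is large.

Let $\Sigma$ be as in (2) and let $w=\ord_\gamma$, so that $w(t)=1$. The pairs
$(\tau,\beta\circ\tau)$, with $\beta\in\Sigma$ and $\tau$ a series of order one, form an
irreducible cylinder of codimension $\codim\Sigma+1$ in the arc space of
$\A^1_K\times\A^{r+1}_K$. Its valuation is the restriction of $w$ to the polynomials in
$t,s,z_1,\dots,z_r$ over $K$. The base change from $K[t]$ to $O$ preserves divisors over
$t=0$ and their discrepancies. Thus $w$ is divisorial and $a(w)\le\codim\Sigma+1$. Now
\eqref{eq:lc} gives (2) for any $b\ge\max\{l,\ b'(l+1)+1\}$.
\end{proof}

\begin{thm}\label{thm:mild}
Let $\alpha\in X(O)$ be an arc whose generic point is mild. Then $\alpha$ lies in
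$f_\infty(Y_\infty)$. If $\alpha\in W$, then $\alpha$ is interior.
\end{thm}

\begin{proof}
Take $p\in C^0(F)$. It is a smooth point of $Z_F$, so the $F$-points of every ball
around $p$ are Zariski dense in $Z_F$. Applying $g$, we see that $\alpha$ is a $t$-adic
limit of arcs meeting the locus over which $f$ is an isomorphism. These arcs lift to $Y$.
Since $f_\infty(Y_\infty)$ is an intersection of cylinders, it contains $\alpha$.

Assume now that $\alpha\in W$. Let $a=\widehat k_v(X)+q$. With the notation of
Lemma~\ref{lem:estimate}, fix an integer $e$ such that
$$
\epsilon e>\max\{a+b,\ (c+1)b\}.
$$

\smallskip
{\it Step 1. Some smooth point of $C$, over some $F'$, is interior.}
Define
$$
\theta\colon W_K\times\Gm\longrightarrow Z_\infty,\qquad
(\gamma,u)\longmapsto\big(s=u,\ z_i=u^{-w_i}y_i(\gamma)\big),
$$
where $u$ does not depend on $t$. Let $W'$ be the closure of the image, and let
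$D_m\subset\bA_m$ be the closure of $\psi_m(W')$. These sets are irreducible. We have
$g(\theta(\gamma,u))=\gamma$, so $\theta$ is injective at the level of $m$-jets. By
\eqref{eq:codim},
$$
\dim D_m=(m+1)n-a+1\quad\text{for } m\gg0 .
$$
On $D_m$ the jet $s$ is a constant, so $s=0$ is a single equation. It has a solution,
because $\theta(\alpha,u)=(u,0,\dots,0)$ tends to the origin as $u\to0$. Hence
$$
\dim\big(D_m\cap\{s=0\}\big)\ge(m+1)n-a .
$$
On the other hand, for $m\gg0$, Lemma~\ref{lem:estimate}(2) shows that the $m$-jets of $Z$
with $s=0$ and $\ord(J)>e$ form a set of dimension at most
$$
(m+1)(r+1)-(m+1)(c+1)-\epsilon e+b\ <\ (m+1)n-a .
$$
So the sets $D_m\cap\{s=0,\ \ord(J)\le e\}$ are nonempty for $m\gg0$. Their inverse images
in $\bA_\infty$ form a decreasing sequence of nonempty cylinders. By compactness there is
$\beta\in W'$ with $s=0$ and $\ord_\beta(J)\le e$. Its generic point is a smooth point of
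both $C$ and $Z_F$.

The generic point of $W'$ is mapped by $g$ to the generic point of $W$, so it is interior
by Remark~\ref{rmk:basic}. Lemma~\ref{lem:specialize}, applied to the coordinate ring of
$W'$, shows that $\beta$ is interior.

\smallskip
{\it Step 2. Every smooth point of $C$, over every $F'$, is interior.}
Let $p'$ be such a point. After enlarging $K$, we may assume that $\beta$ and $p'$ are
$F$-points. Every ball around $\beta$ meets $C^0(F)$, so there is an interior point
$p\in C^0(F)$.

Suppose first that $p'\in C^0$. By (M2), $C^0$ is isomorphic to an open subset of
$\A^n_F$. A line gives $P\colon\PP^1_F\dashrightarrow C^0$ with $P(\infty)=p$ and $P(0)=p'$.
The action contracts $C$ to the origin, so $p'$ is interior by Lemma~\ref{lem:curve}.

In general, we use the action to arrange that $p'\in Z(O)$. Choose a map $\pi$ from a
neighborhood of $p'$ in $C$ to $\A^n_F$ which is \'etale at $p'$, and a general vector
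$\ell\in F^n$. For $N\gg0$, Hensel's lemma lifts $\pi(p')+t^N\sigma\ell$ to
$\Phi\in Z(K[\sigma][[t]])$ with value $p'$ at $\sigma=0$. The generic arc of $\Phi$ has its
generic point in $C^0$, so it is interior by the first case. Then $p'$ is interior by
Lemma~\ref{lem:specialize}.

\smallskip
{\it Step 3. For $k\gg0$, the map $g$ sends
$\Sigma_k=\{\gamma\in Z_\infty\mid\ord_\gamma(s)\ge k,\ \ord_\gamma(J)\le e\}$ into $W$.}
Take a resolution of the scheme $Z$ which is an isomorphism over the smooth locus of $Z_F$,
and let $\widetilde Z$ be its $O$-smooth locus. Every arc of $Z$ with $\ord(J)\le e$ lifts to
the resolution. The lift lies in $\widetilde Z$, because $t$ has order one along it and is
therefore a regular parameter at its center.

Let $\widetilde\Sigma_k\subset\widetilde Z_\infty$ be the inverse image of $\Sigma_k$. By Step~2,
the pro-constructible set $\bigcap_k\widetilde\Sigma_k$ consists of interior points. By
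Lemma~\ref{lem:uniform} it lies in some $\Gamma_N$. By compactness,
$\widetilde\Sigma_k\subset\Gamma_N$ for $k\gg0$.

\smallskip
{\it Step 4. For $k>b$, every $\gamma\in Z_\infty$ with $\ord_\gamma(s)\ge k$ is a
specialization of a point of $\Sigma_k$.}
For each $m$, the arc $\gamma$ lies in the closed cylinder
$$
T_m=\{\ord(s)\ge k,\ \ord(G_1)\ge m,\ \dots,\ \ord(G_c)\ge m\}\subset\bA_\infty,
$$
which is defined by $k+cm$ equations. Let $\gamma_m$ be the generic point of a component of
$T_m$ containing $\gamma$. Krull's principal ideal theorem and Lemma~\ref{lem:estimate} give
$$
k+cm\ \ge\ k+c(m-b)+\epsilon\ord_{\gamma_m}(J)-b .
$$
Hence $\ord_{\gamma_m}(J)\le e$. By compactness, $\gamma$ has a generization $\gamma'$ with
$\ord_{\gamma'}(J)\le e$ that lies in all the $T_m$. By Lemma~\ref{lem:estimate}(1),
$\gamma'$ is an arc of $Z$, and so $\gamma'\in\Sigma_k$.

\smallskip
Since $W$ is closed, Steps 3 and 4 provide $k$ such that all arcs of $Z$ with $\ord(s)\ge k$
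are mapped to $W$. An arc $\alpha'\in X(O')$ with $\ord_{\alpha'}(y_i)\ge kw_i$ for all $i$
lifts to an arc of $Z$ with $s=t^k$, and therefore belongs to $W$. These conditions hold on a
ball around $\alpha$.
\end{proof}

\section{Determination of a maximal divisorial set by finite equations}

We combine the previous sections to prove the results stated in the introduction, and then
give two examples.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:cDV}, every arc in $\Sigma=\Cont^{\le e}(B)$ has a mild generic point. By
Theorem~\ref{thm:mild}, $\Sigma\subset f_\infty(Y_\infty)$ and all points of $W\cap\Sigma$ are
interior. Their lifts to $Y$ are interior by Remark~\ref{rmk:basic}, so
Lemma~\ref{lem:criterion} applies. If the center of $v$ does not meet $B$, then
$W\subset\Cont^{\le0}(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Suppose that $W$ agrees off $S_\infty$ with a cylinder $\Sigma$
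defined at level $m$, where we may take $m\ge q$. Let $x\in f(E)$, $y_0\in E\cap f^{-1}(x)$ and
$y\in f^{-1}(x)$ be closed points. Near $x$, write $f$ as the blowup of an ideal $\fa$. Choose
complex arcs $\gamma_0$ and $\gamma$ on $Y$ whose $m$-jets are constant at $y_0$ and $y$, and
whose images in $X$ are contained neither in $S$ nor in the zero set of $\fa$. Then
$\gamma_0\in\Cont^{\ge q}(E)$, so $f_\infty(\gamma_0)$ lies in $W$ and hence in $\Sigma$. The arc
$f_\infty(\gamma)$ has the same $m$-jet, so it lies in $\Sigma$ and hence in $W$. By
Proposition~\ref{prop:necessary}, $y$ is joined to $E$. This proves (c).

Suppose now that $f(E)$ meets $B$ only in isolated points of $B$, and that (c) holds at these
points. Let $X^0$ be an open neighborhood of $f(E)$ with $X^0\cap B=f(E)\cap B$. The cylinder
$\Sigma=X^0_\infty$ contains $W$. An arc in $\Sigma$ either has a mild generic point, or is
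constant at a point of $f(E)\cap B$. In both cases it lifts to $Y$. If it belongs to $W$, all
its lifts are interior, by Theorem~\ref{thm:mild} in the first case and by
Proposition~\ref{prop:sufficient} in the second. Lemma~\ref{lem:criterion} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Fix a projective resolution $Y\to X$. Every divisor over $X$ appears as a smooth divisor after a
sequence of blowups of $Y$ with smooth centers. The fibers of such a blowup are projective
spaces, and rational curves lift through it. So if the fibers over $X$ are rationally chain
connected, they remain so, and (c) holds for every $v$. Conversely, apply the implication
(a)$\Rightarrow$(c) to the divisor obtained by blowing up a closed point $y\in Y$. It shows that
every closed point in the fiber through $y$ is connected to $y$ by rational curves in that fiber.

In cases (1)--(3) the singularities are log terminal, and Hacon and McKernan proved that the
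fibers of a resolution are then rationally chain connected \cite{HM}. In cases (2) and (3), a
general hyperplane section of an affine chart is a canonical surface or a Gorenstein terminal
threefold. It is therefore cDV \cite{Reid}, so it misses $B$, and $B$ is finite. For a normal
surface the positive-dimensional fibers are connected curves, which gives the last assertion.
\end{proof}

\begin{eg}\label{eg:cubic}
Let $X\subset\C^3$ be the cone over a smooth plane cubic. The blowup of the vertex is a
resolution, and its exceptional curve $D$ is elliptic. By Theorem~\ref{thm:main},
$W(q\val_D)$ is a cylinder for every $q$. Let $v_y$ be the order of vanishing at a point
$y\in D$ of the resolution. Then (c) fails, so $W(v_y)$ does not agree with a cylinder even off
$S_\infty$. Thus the closure in the definition of a quasi-cylinder is needed for
\cite[Theorem~3.8]{dFEI} to hold.
\end{eg}

\begin{eg}\label{eg:quartic}
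Let $X\subset\C^4$ be defined by $u\,p_3(x_1,x_2,x_3)+p_4(x_1,x_2,x_3)=0$, where $p_3$ and $p_4$
are general forms of degrees $3$ and $4$. It is the cone over a rational quartic surface $V$
with one triple point. The blowup $\widetilde V$ of that point is smooth and has an elliptic
exceptional curve $D$. The total space $Y$ of the pullback of $\mathcal O_V(-1)$ to
$\widetilde V$ resolves $X$, and its fiber over the origin is $\widetilde V$. Let $v$ and $v'$ be
the orders of vanishing at a point $y\in D$, on $Y$ and on $\widetilde V$ respectively.

The center of $v$ is the origin, and (c) holds for $v$ because $\widetilde V$ is rational. Let
$V^0$ be the chart $u\ne0$ of $V$. The arcs of $X$ through the origin with $\ord(u)=1$ form a
product $\{\ord(u)=1\}\times V^0_\infty$, in which $W(v)$ cuts out $\{\ord(u)=1\}\times W(v')$.
If $W(v)$ were a cylinder, then setting $u=t$ would show that $W(v')$ is a cylinder. But (c)
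fails for $v'$. So (c) does not imply (a) here; the set $B$ is a line through the origin.
\end{eg}

\begin{rmk}\label{rmk:klt}
Condition (c) holds on every log terminal variety by \cite{HM}, and it is natural to ask whether
(a) does too. The cDV hypothesis entered only through Lemma~\ref{lem:cDV}, so our results remain
true if $B$ is replaced by any closed set outside of which all $F$-points are mild, for every $K$.
To reach all log terminal singularities by this method, one would need the dimension counts of
Steps 1 and 4 without the complete intersection hypothesis (M1), and a substitute for the rational
curves over $F$ supplied by (M2).
\end{rmk}

\end{document}
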